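\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Amplitude death from all initial conditions in a unidirectional ring of oscillators with random frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a unidirectional ring of $N$ Stuart-Landau oscillators with independent random frequencies and coupling strength $k$. We prove that, up to the exact large-$N$ threshold of linear stability, the origin attracts every initial condition with probability exponentially close to one. With high probability, extinction takes a time at most of order $\ln N$. The result holds for every frequency distribution with a logarithmic moment if $k\ge2+\sqrt2$, and for every $k$ if the distribution is unbounded. For a uniform distribution of width $W\ge9$ it gives the whole death interval $1<k<k_c(W)$ in closed form and corrects the boundary proposed from numerical data. Eigenvalues alone cannot give these conclusions. We construct two rings with the same frequencies and the same stable spectrum, of which one always dies and the other carries a persistent oscillation.
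\end{abstract}

\maketitle

\section{Introduction}

Self-sustained oscillators can silence one another when they are coupled, an effect known as amplitude death \cite{Sax12}. Death caused by a spread of natural frequencies has been analyzed for pairs \cite{Aro90}, all-to-all networks \cite{Mir90,Erm90}, arrays \cite{Rub00,Wu12}, and arrays with asymmetric coupling \cite{Liu11}. Ryu, Kim, Son, and Hwang \cite{Ryu17} simulated a unidirectional ring with frequencies drawn uniformly from an interval of width $W$. They observed global amplitude death (GAD) in a region that hardly depends on the sample. They identified GAD with linear stability of the origin. From computed eigenvalues they proposed the boundaries $k=1$ and $k=(1+W^2/12)/2$, with the fastest decay at $k=W/6$.

The linear problem can be solved with known tools, since the eigenvalues of a one-way random ring lie along level curves of a logarithmic potential \cite{Fei99,Gol00,Tre01,Lon21}. The nonlinear problem is harder. For $k>1$ each oscillator amplifies a weak resonant signal by $k/(k-1)$, and the cubic term transfers signals from one frequency to another. A Lyapunov function of the amplitudes alone cannot prove death, because its time derivative does not contain the frequencies. Recent rigorous results treat two oscillators, or all-to-all networks with equal frequencies \cite{Mil25}, and the recent theory of stabilization by disorder \cite{Mon26} is based on the Jacobian matrix. We know of no earlier proof that a large disordered ring dies from all initial conditions up to its linear threshold.

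Here we give such a proof. A long random ring contains stretches that reduce any signal to a small amplitude, and the linear attenuation takes over behind them. We also show that the conclusion can fail when the frequencies are sorted.

Section II sets up the model and Sec.~III states the results. The eigenvalues are treated in Sec.~IV, the random ring in Sec.~V, and the sorted ring in Sec.~VI. Section VII lists the cases that remain open.

\section{Models}

We number the sites in the direction of the signal and write
\begin{equation}
\dot z_j=(1+i\omega_j-|z_j|^2)z_j+k(z_{j-1}-z_j),\qquad z_{j+N}=z_j,
\label{ring}
\end{equation}
with $k>0$ and $N\ge2$. We put $a=k-1$. By GAD we mean that every solution tends to zero.

Unless stated otherwise, the $\omega_j$ are independent with a common law $\mu$ such that $\int\ln(1+|\omega|)\,d\mu<\infty$. The diameter of the support of $\mu$ is $W\in[0,\infty]$. For $\xi>0$ let
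\begin{equation}
U(\xi)=\min_{y\in\mathbb R}\int\ln|\xi+i(y-\omega)|\,d\mu(\omega).
\end{equation}
The minimum exists because the integral is continuous in $y$ and diverges with $|y|$. The function $U$ is continuous and strictly increasing, and $U(\xi)\ge\ln\xi$. Define
\begin{equation}
\xi_*=\inf\{\xi>0:U(\xi)>\ln k\},\qquad \Lambda=\xi_*-a .
\end{equation}
Thus $\Lambda<0$ exactly when $k>1$ and $U(k-1)>\ln k$.

For $k>1$ we also use open \emph{chains}. A chain obeys Eq.~(\ref{ring}) for $j=1,\dots,L$ and $t\ge0$, with any continuous input $|z_0(t)|\le2$ and any initial values $|z_j(0)|\le2$. Since
\begin{equation}
\frac{d}{dt}|z_j|\le-a|z_j|-|z_j|^3+k|z_{j-1}|,
\label{mod}
\end{equation}
all its amplitudes remain at most $2$. On the ring, Eq.~(\ref{mod}) gives $\dot M\le M-M^3$ for $M=\max_j|z_j|$. Hence $M\le2$ for $t\ge1$, whatever the initial condition, and from that time on every arc of the ring is a chain.

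\section{Global amplitude death}

\subsection{Random arrangement case}

We show in Sec.~IV that the largest real part of the eigenvalues at the origin converges to $\Lambda$. If $\Lambda>0$, the origin is therefore linearly unstable with probability tending to one. By the center-stable manifold theorem, it then attracts only a set of measure zero. Our main result concerns the other side of the threshold.

\begin{theorem}\label{main}
Let $\Lambda<0$, and assume at least one of the following:
\begin{enumerate}
\item[(a)] $k\ge2+\sqrt2$;
\item[(b)] $W>k^2/(k-1)$, which includes every unbounded distribution;
\item[(c)] the support of $\mu$ contains an interval of length $7.76\,k$.
\end{enumerate}
For every $\eta\in(0,-\Lambda)$ there are $C,c>0$, depending only on $\mu$, $k$, and $\eta$, such that the following holds whenever $1\le n\le N$. With probability at least $1-CNe^{-cn}$, all solutions of Eq.~(\ref{ring}) satisfy
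\begin{equation}
\max_j|z_j(t)|\le e^{Cn-\eta t}\qquad(t\ge1).
\label{decay}
\end{equation}
\end{theorem}

The choice $n=N$ shows that GAD fails with exponentially small probability. Taking $n$ to be a large multiple of $\ln N$ gives the bound $N^{C'}e^{-\eta t}$ with probability tending to one. All solutions then fall below any fixed level within a time $O(\ln N)$. The leading eigenvalue rules out any rate $\eta>-\Lambda$.

For a Lorentzian distribution of half-width $w$, for example, $U(\xi)=\ln(\xi+w)$ and $\Lambda=1-\min(k,w)$, so GAD occurs for all $k>1$ and $w>1$. For the model of Ref.~\cite{Ryu17} we obtain the following.

\begin{corollary}\label{unif}
Let $\mu$ be uniform. Then $\Lambda<0$ if and only if $W>2e$ and $1<k<k_c(W)$, where
\begin{equation}
W=\frac{2\sin\phi}{e^{\phi\cot\phi-1}-\cos\phi},\qquad
k_c=1+\frac W2\cot\phi,\qquad 0<\phi<\frac\pi2 .
\label{kc}
\end{equation}
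Theorem~\ref{main} applies at every point of this region with $W\ge9$ or $k\ge4/3$. At fixed $W$, the minimum of $\Lambda$ is $1-W/(2e)$ and is attained at $k=W/(2e)$.
\end{corollary}

This covers the whole death interval for each of the widths $W=9$, $19$, $29$, and $39$ used in the time-domain simulations of Ref.~\cite{Ryu17}.

\subsection{Sorted arrangement case}

\begin{theorem}\label{order}
For every sufficiently large $k$ there is $b>0$ such that the following holds for all large $n$. Take $n$ oscillators of frequency $b$ and $n$ of frequency $-b$. In every arrangement the eigenvalues at the origin are the same, and their real parts are at most $\sqrt{k^2-b^2}-a<0$. If the two frequencies alternate, the ring shows GAD. If they form two blocks, the ring has a nonconstant periodic solution, whose amplitude is exponentially small in $n$.
\end{theorem}

\section{Eigenvalue analysis}

\subsection{Jacobian matrix at origin}

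This subsection follows the potential method of Refs.~\cite{Fei99,Gol00,Tre01}. We include the argument because we need the extreme eigenvalue. The eigenvalues are the numbers $s-a$ and their conjugates, where
\begin{equation}
\prod_{j=1}^N(s-i\omega_j)=k^N .
\label{char}
\end{equation}
For each $\xi>0$, almost surely,
\begin{equation}
\liminf_{N\to\infty}\ \inf_y\frac1N\sum_{j=1}^N\ln|\xi+i(y-\omega_j)|\ge U(\xi).
\label{lln}
\end{equation}
To see this, cut off the logarithm above at a height $H$. Its variation in $\omega$ is then bounded uniformly in $y$, so the averages converge uniformly in $y$ by the Glivenko-Cantelli theorem. For large $H$ the truncated integral exceeds $U(\xi)$ outside a fixed compact set of $y$. On that set it converges uniformly to the full integral as $H\to\infty$, by Dini's theorem.

Equation~(\ref{lln}) shows that, for any $\xi>\xi_*$ and large $N$, no root has $\re s\ge\xi$. The sum of the roots is imaginary, so some root has $\re s\ge0$. This settles the case $\xi_*=0$.

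If $\xi_*>0$, consider $\Phi_N(s)=N^{-1}\sum_j\log(s-i\omega_j)$ in the right half-plane. By the law of large numbers and $|\Phi_N'|\le1/\re s$, it converges almost surely, locally uniformly, to a nonconstant analytic function $\Phi$. There is a point $s_*$ with $\re s_*=\xi_*$ and $\re\Phi(s_*)=\ln k$. Choose integers $m_N$ with $2\pi m_N/N\to\mathrm{Im}\,\Phi(s_*)$. Hurwitz's theorem gives solutions of $\Phi_N(s)=\ln k+2\pi im_N/N$ that tend to $s_*$, and these solve Eq.~(\ref{char}). In both cases the largest real part of the eigenvalues tends to $\Lambda$ almost surely.

\subsection{Uniform distribution case}

We now deduce Corollary~\ref{unif}. The minimizing $y$ is the center of the interval. With $\xi=(W/2)\cot\phi$, integration gives
\begin{equation}
e^{U}=\frac{W}{2\sin\phi}\,e^{\phi\cot\phi-1},\qquad
\frac{de^{U}}{d\xi}=\frac{\phi}{\sin\phi}\,e^{\phi\cot\phi-1}.
\end{equation}
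The last expression tends to $1$ as $\phi\to0$ and has logarithmic derivative $1/\phi-\phi/\sin^2\phi<0$, so it is less than $1$. Hence $e^{U(\xi)}-\xi$ decreases strictly from $W/(2e)$ to $0$.

For $k\le W/(2e)$ we have $\xi_*=0$ and $\Lambda=1-k$. For larger $k$ we have $k=e^{U(\xi_*)}$, so $\Lambda=1-(e^{U(\xi_*)}-\xi_*)$ increases strictly to $1$. This locates the minimum, and $\Lambda=0$ gives Eq.~(\ref{kc}).

It remains to check the hypotheses of Theorem~\ref{main}. For $k>4$, (a) holds. For $4/3\le k\le4$, we have $k^2/(k-1)\le16/3<2e<W$, so (b) holds. Let $W\ge9$. For $1.15\le k\le4/3$, we have $k^2/(k-1)<8.9$, so (b) holds. For $k\le1.15$, (c) holds.

Jensen's inequality gives $k_c^2<(k_c-1)^2+W^2/12$, that is, $k_c<(1+W^2/12)/2$. The curve of Ref.~\cite{Ryu17} is thus a strict upper bound. Expanding Eq.~(\ref{kc}) for small $\phi$ gives $k_c=W^2/24-3/10+O(W^{-2})$, so the gap tends to $4/5$.

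\section{Nonlinear analysis}

In this section $k>1$. We call a finite list of frequencies \emph{$\eps$-absorbing} if there is $T$ such that every solution of the corresponding chain has output $|z_L(t)|\le\eps$ for all $t\ge T$. We first construct such lists and then prove Theorem~\ref{main}.

\subsection{Absorption by two frequencies}

\begin{lemma}\label{pair}
Let two frequencies differ by $2b$. Put $\Gamma=a^2+b^2$ if $b\le a$, and $\Gamma=2ab$ if $b\ge a$. If $\Gamma>k^2$, then for every $\eps>0$ a sufficiently long alternation of these frequencies is $\eps$-absorbing.
\end{lemma}

The largest linear gain of the pair is $k^2/\Gamma$. We show that the nonlinear pair obeys the same bound in mean square. The calculation is in the spirit of the multiplier method of Popov and of Zames and Falb \cite{Zam68}.

\emph{Proof.} In a rotating frame the frequencies are $-b$ and $b$. Let $u$ be the input and $x,z$ the two oscillators. With $D_\pm=d/dt\pm ib$,
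\begin{equation}
ku=D_+x+(a+|x|^2)x,\qquad kx=D_-z+(a+|z|^2)z .
\end{equation}
Write $A\succeq B$ if $A\ge B+\dot V$, where $V$ is a real polynomial in $x,z,\bar x,\bar z$ without constant or linear terms. When we square the two equations, the cross terms are time derivatives. Hence
\begin{equation}
k^2|u|^2\succeq|D_+x|^2+a^2|x|^2,\qquad
k^2|x|^2\succeq|D_-z|^2+a^2|z|^2 .
\label{one}
\end{equation}
Let $f=|z|^2z$, so that $kD_+x=D_-D_+z+aD_+z+D_+f$. Since $D_+f=2|z|^2D_+z+z^2\overline{D_+z}$, we have $\re(\overline{D_+z}\,D_+f)\ge0$. The real parts of
\[
\overline{D_+z}\,D_-D_+z,\qquad \bar zD_+z,\qquad \bar zD_+f,\qquad
\bar zD_-D_+z+|\dot z|^2-b^2|z|^2
\]
are time derivatives of the allowed kind. For real $q$ and $\varphi=aD_+z+qz$ we therefore get
\begin{align}
k^2|D_+x|^2&\ge2\re(\bar\varphi\,kD_+x)-|\varphi|^2\nonumber\\
&\succeq a^2|D_+z|^2+2q(b^2|z|^2-|\dot z|^2)-q^2|z|^2 .
\end{align}
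Combine this with Eq.~(\ref{one}) and $|D_+z|^2+|D_-z|^2=2|\dot z|^2+2b^2|z|^2$ to obtain
\begin{equation}
k^4|u|^2\succeq2(a^2-q)|\dot z|^2+(a^4+2a^2b^2+2qb^2-q^2)|z|^2 .
\end{equation}
The choice $q=\min(a^2,b^2)$ gives $k^4|u|^2\succeq\Gamma^2|z|^2$.

Let $I_t[z]=\int_0^\infty e^{-\delta|s-t|}|z(s)|^2ds$. The amplitudes are bounded, so $|V|\le K(|x|^2+|z|^2)$. Integration by parts gives, with a new $K$ independent of $\delta$,
\[
\Gamma^2I_t[z]\le k^4I_t[u]+K\delta\,(I_t[x]+I_t[z])+Ke^{-\delta t}.
\]
In the first part of Eq.~(\ref{one}), $V$ depends only on $x$, so likewise $(a^2-K\delta)I_t[x]\le k^2I_t[u]+Ke^{-\delta t}$. For a small fixed $\delta$ it follows that
\begin{equation}
I_t[z]\le\theta I_t[u]+K'e^{-\delta t},\qquad\theta<1 .
\label{contract}
\end{equation}
After $r$ pairs the output satisfies $I_t\le8\theta^r/\delta+K'e^{-\delta t}/(1-\theta)$. The time derivative of $|z_j|^2$ is bounded independently of $j$, so the output is also pointwise small when $r$ and $t$ are large. $\square$

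\subsection{Absorption by many frequencies}

As $k\to1$ the resonances become sharp, and two fixed frequencies no longer suffice. We then order many frequencies so that nearby sites are far from resonance, much as nodes are ordered in Newton interpolation \cite{Rei90}.

\begin{lemma}\label{many}
For every $\eps>0$, any interval of length $7.76\,k$ contains an $\eps$-absorbing list.
\end{lemma}

\emph{Proof.} Let $\omega_*$ be the left endpoint. For $j=\sum_{r\ge0}j_r2^r$ in binary, put
\begin{equation}
\omega_j=\omega_*+0.64\,k\,(5j\bmod13)+0.08\,k\sum_{r\ge0}3j_r4^{-r-1}.
\end{equation}
The last sum, a variant of the van der Corput sequence, lies in $[0,1)$. Hence all $\omega_j$ lie in the interval.

We have $|\omega_{j+m}-\omega_j|\ge kd_m$, where for $m\equiv1,\dots,12\pmod{13}$
\[
d_m=3.12,\ 1.84,\ 1.2,\ 3.76,\ 0.56,\ 2.48,\ 2.48,\ 0.56,\ 3.76,\ 1.2,\ 1.84,\ 3.12 .
\]
If $m=13q$ and $2^v$ is the largest power of $2$ dividing $q$, the digits of $j$ and $j+m$ first differ at position $v$. We may then take $d_m=0.04\cdot4^{-v}$.

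Let $R_0=1$ and $R_m=(d_1\cdots d_m)^{-1}$. The listed numbers give $\sum_{m=0}^{12}R_m<1.82$ and $d_1\cdots d_{12}>1294$. For $q\ge1$ the exponent of $2$ in $q!$ is at most $q-1$, so $R_{13q}\le12.94^{-q}/4$. Also $R_{13q+p}=R_{13q}R_p$ for $0\le p\le12$. Hence
\[
S=\sum_mR_m<1.86,\qquad \sum_mR_m^2\le1+R_1(S-1)<1.28 .
\]
Put $F_m=(\sum_{p=0}^mR_p^2R_{m-p}^2)^{1/2}$. Pairing the terms $p$ and $m-p$ gives
\begin{equation}
F=\sum_{m\ge0}F_m\le\frac{S^2}{\sqrt2}+\Bigl(1-\frac1{\sqrt2}\Bigr)\sum_mR_m^2<2.83 .
\label{F}
\end{equation}

Consider the semi-infinite chain with these frequencies. Let $\rho_n$ be the supremum of $|z_j(t)|$ over $j\ge n$, $t\ge n$, and all solutions. It decreases to a limit $\rho_\infty$, and we must show that $\rho_\infty=0$. Fix $n$, put $\rho=\rho_n$ and $\alpha=a+3\rho^2/4$, and write
\begin{equation}
\dot z_j=(-\alpha+i\omega_j)z_j+kz_{j-1}+(3\rho^2/4-|z_j|^2)z_j .
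\end{equation}
For $j,t\ge n$ the last term has modulus at most $\rho^3/4$, because the Chebyshev polynomial $4x^3-3x$ is bounded by $1$ on $[0,1]$. We treat this term as a force.

The response at site $l$ to an impulse at site $l-m$ is $e^{-\alpha t}\psi(t)$, where $\psi$ has Laplace transform $\hat\psi(s)=k^m\prod_{j=l-m}^l(s-i\omega_j)^{-1}$. Thus $\psi=\sum_jr_je^{i\omega_jt}$ with residues $|r_j|\le R_{l-j}R_{j-l+m}$. Comparing factors shows that $|\hat\psi(\alpha+i\omega_j)|\le|r_j|/\alpha$, so
\begin{equation}
\int_0^\infty e^{-\alpha t}|\psi|^2dt=\sum_j\bar r_j\,\hat\psi(\alpha+i\omega_j)\le F_m^2/\alpha .
\end{equation}
By the Cauchy-Schwarz inequality, $\int_0^\infty e^{-\alpha t}|\psi|\,dt\le F_m/\alpha$.

Apply variation of constants, from time $n$, to the sites $l-J,\dots,l$ with $l>n+J$. The contribution of their initial values tends to zero as $t\to\infty$, uniformly in $l$ and in the solution. Therefore
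\[
\rho_\infty\le\frac{\rho^3F}{4\alpha}+\frac{2kF_J}{\alpha}\le\frac F3\rho_n+\frac{2kF_J}{a}.
\]
Let $J$ and $n$ tend to infinity. Since $F<3$, we get $\rho_\infty=0$. $\square$

\subsection{Propagation of small signals}

From now on $0<\eta<-\Lambda$, so that $\eta<a$. For a random chain of length $L$, let $G(t)$ be the linear impulse response from input to output. Its Laplace transform is $\prod_jk/(s+a-i\omega_j)$. Put $g=\int_0^\infty e^{\eta t}|G|\,dt$. Then $g\le[k/(a-\eta)]^L$.

Choose $\xi$ with $\xi_*<\xi<a-\eta$. The Cauchy-Schwarz inequality and Plancherel's theorem give
\begin{equation}
g^2\le\frac{k^2}{4\xi(a-\eta-\xi)}\ \sup_y\prod_{j=2}^L\frac{k^2}{\xi^2+(y-\omega_j)^2}.
\end{equation}
By Eq.~(\ref{lln}), $\limsup L^{-1}\ln g\le\ln k-U(\xi)<0$ almost surely. Since $L^{-1}\ln g$ is bounded above, Fatou's lemma gives an $L$ with $\mathbb E\ln g<0$.

We fix this $L$ and call $L$ consecutive sites a \emph{cell}. For a small $\delta_0>0$, the variable $h=g+\delta_0$ still has $\mathbb E\ln h<0$. Since $\ln h$ is bounded, there is $p>0$ with
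\begin{equation}
\theta_0=\mathbb E\,h^p<1 .
\label{moment}
\end{equation}

\begin{lemma}\label{cell}
There are $\eps_0\in(0,1)$ and $K\ge1$, independent of the frequencies, such that every cell has the following properties.
\begin{enumerate}
\item[(i)] If $|z_0|\le A+De^{-\eta t}$ with $0\le A\le\eps_0$ and $D\ge1$, then $|z_L|\le hA+KDe^{-\eta t}$.
\item[(ii)] If $|z_0|\le De^{-\eta t}$ and all amplitudes are at most $\eps_0$ on $[0,\tau]$, then $|z_L|\le(hD+K)e^{-\eta t}$ on $[0,\tau]$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Take $A=0$ in (ii). Equation~(\ref{mod}) gives $|z_j|\le K_1[A+(D+1)e^{-\eta t}]$ throughout the cell. In case (i), together with $|z_j|\le2$, this implies $|z_j|^3\le8K_1^3A^3+16K_1De^{-\eta t}$. In case (ii) it implies $|z_j|^3\le\eps_0^2K_1(D+1)e^{-\eta t}$.

Now use variation of constants. The input contributes at most $g(A+De^{-\eta t})$ to $|z_L|$. The initial values and the cubic terms act through kernels bounded by $e^{-at}(kt)^m/m!$ with $m<L$. Both claims follow once $\eps_0^2$ is a sufficiently small multiple of $\delta_0$. $\square$

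\subsection{Death of the whole ring}

We now prove Theorem~\ref{main}.

\emph{Absorbing lists occur.} Under (c), Lemma~\ref{many} gives $\eps$-absorbing lists in the support of $\mu$ for every $\eps$. Under (a) or (b) we use Lemma~\ref{pair}. If $W=\infty$, take two sufficiently distant points of the support. Otherwise take its endpoints, so that $b=W/2$. Choosing $y$ at the midpoint shows that $U(a)>\ln k$ implies $a^2+b^2>k^2$, which settles the case $b\le a$. If $b>a$, then $2ab>k^2$ follows directly from (b), or from (a) because $2a^2\ge k^2$.

Suppose the frequencies of a list are changed by at most $\zeta$, with the same input and initial values. The map $z\mapsto|z|^2z$ is monotone, so the differences $e_j=|z_j-z_j'|$ obey $\dot e_j\le-ae_j+ke_{j-1}+2\zeta$. They remain $O(\zeta)$ for all time. Hence there are a length $\ell$, a time $T$, and a set of lists of probability $p_0>0$ that are all $(\eps_0/2)$-absorbing with this $T$. We call these lists good. By adding arbitrary sites upstream, we may take $\ell$ to be a multiple of $L$.

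\emph{All amplitudes become small.} Divide a random chain into $r$ segments of length $\ell$, and each segment into cells. We carry a number $B\in(0,1]$ along the chain, starting from $B=1$, which stands for having no information. It changes by two rules.
\begin{enumerate}
\item[1.] Across a cell, $B$ becomes $\min(hB,1)$ if $B<1$, and stays $1$ otherwise.
\item[2.] If a good segment is entered with $B=1$, then $B$ is reset to $1/2$ at its end.
\end{enumerate}
The number $B$ depends only on the frequencies already passed. By Lemma~\ref{cell}(i), whenever $B<1$ the signal is at most $\eps_0B+De^{-\eta t}$. Here $D$ equals $2e^{\eta T}$ at a reset and is multiplied by $K$ at each cell. Whatever the final value $B_r$, the output of every solution is thus at most
\begin{equation}
2B_r+K_2^{\,r}e^{-\eta t}.
\label{envelope}
\end{equation}

If a segment is entered with $B<1$, its first cell multiplies the conditional mean of $B^p$ by at most $\theta_0$, and its other cells do not increase that mean. If it is entered with $B=1$, the mean is multiplied by $1-p_0+2^{-p}p_0$. Hence $\mathbb EB_r^p\le\theta_1^r$ for some $\theta_1<1$.

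Take $r=\lfloor n/\ell\rfloor$. We may assume $r\ge1$, since otherwise a large $C$ makes the probability bound trivial. Consider, after time $1$, the arc of $r\ell$ sites that ends at a given site of the ring. Its frequencies are independent because $r\ell\le N$. By Markov's inequality and a union bound, all $N$ such arcs have $B_r\le\eps_0/4$, except with probability at most $N(4/\eps_0)^p\theta_1^r$. Equation~(\ref{envelope}) then gives $\max_j|z_j(t)|\le\eps_0$ for all $t\ge t_1=1+K_3r$.

\emph{Exponential decay.} By Eq.~(\ref{moment}), except with probability at most $2^pN\theta_0^r$, the product of $h$ over any $r$ consecutive cells of the ring is at most $1/2$. For finite $\tau>t_1$ let
\[
M_\tau=\max_j\ \sup_{t_1\le t\le\tau}e^{\eta(t-t_1)}|z_j(t)|.
\]
Apply Lemma~\ref{cell}(ii) to the $r$ cells that end at a maximizing site. Since $h$ is bounded, we get $M_\tau\le M_\tau/2+K_4^{\,r}$. Thus $M_\tau\le2K_4^{\,r}$ for every $\tau$. Together with $|z_j|\le2$ on $[1,t_1]$, this proves Eq.~(\ref{decay}). $\square$

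\section{Dynamical behavior vs. arrangement}

We now prove Theorem~\ref{order}. In the sorted ring, each block amplifies two Fourier modes, and the cubic term converts them into the two modes amplified by the other block. The idea comes from the Mamyshev laser, in which nonlinear spectral broadening carries pulses through two offset filters \cite{Liu17}.

\subsection{Choice of parameters}

Define $\nu>0$ by $(a^2+9\nu^2)^2=k^2(a^2+\nu^2)$, and put $b=5\nu$ and $\Omega_*=2\nu$. Then $\nu^2=2k/17+O(1)$. For large $k$ we thus have $b<a$, $2b^2<k^2$, and $a^2+b^2>k^2$.

In every arrangement, Eq.~(\ref{char}) reads $(s^2+b^2)^n=k^{2n}$. For $s=\xi+iy$,
\[
|s^2+b^2|^2=(\xi^2+b^2)^2+2(\xi^2-b^2)y^2+y^4,
\]
so every root has $\xi\le\sqrt{k^2-b^2}<a$. For the alternating ring, iterating Eq.~(\ref{contract}) once around the ring gives $I_t[z_j]\to0$ at every site, and GAD follows.

For the sorted ring let $\omega_1=\dots=\omega_n=b$. We seek a solution with $z_{j+n}=\bar z_j$ and $z_j=\sqrt k\sum_{m\ \mathrm{odd}}Z_{j,m}e^{im\Omega t}$. Equation~(\ref{ring}) becomes
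\begin{equation}
Z_{j,m}=\gamma_m(Z_{j-1,m}-f_{j,m})\quad(1\le j\le n),\qquad Z_{0,m}=\bar Z_{n,-m},
\label{modes}
\end{equation}
where $\gamma_m=k/[a+i(m\Omega-b)]$ and $f_{j,m}=\sum_{p+q-r=m}Z_{j,p}Z_{j,q}\bar Z_{j,r}$. An absolutely summable solution gives a differentiable periodic orbit, because $\gamma_m=O(1/|m|)$.

At $\Omega=\Omega_*$ we have $|\gamma_3|=|\gamma_1|^2$ exactly. For fixed $m$,
\begin{equation}
\ln\gamma_m=\frac{8\sigma_m}{17k}-\frac{i(2m-5)\nu}{a}+O(k^{-3/2}),\qquad
\sigma_m=\frac{17-(2m-5)^2}{8}.
\label{gam}
\end{equation}
For $m=5,3,1,-1,-3,-5$, the values of $\sigma_m$ are $-1,2,1,-4,-13,-26$. For large $k$, therefore, $|\gamma_1|>1$ and $|\gamma_3|>1$, while $|\gamma_m|\le|\gamma_5|<1$ for all other odd $m$.

Fix such a $k$. Put $\eps=|\gamma_1(\Omega_*)|^{-n/2}$ and $\Omega=\Omega_*+\tau/n$ with $\tau$ bounded. As $n\to\infty$,
\begin{equation}
|\gamma_1|^{-n}\asymp\eps^2,\qquad|\gamma_3|^{-n}\asymp\eps^4,\qquad
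|\gamma_{-1}|^n+|\gamma_{-3}|^n=o(\eps^4).
\label{sizes}
\end{equation}

\subsection{Reduction to two amplitudes}

For $m=1,3$ only, replace the boundary condition in Eq.~(\ref{modes}) by $Z_{n,1}=u$ and $Z_{n,3}=v$, with $u,v=O(\eps)$. For given $f$, solve modes $1$ and $3$ backward from $j=n$, modes $-1$ and $-3$ forward from $j=0$, and each remaining pair $\pm m$ forward around the loop. Every step contracts by a factor bounded away from $1$. The solution operator thus has an exponentially decaying kernel and is bounded in the norm $\sum_{j,m}|Z_{j,m}|$, uniformly in $n$.

The contraction principle now gives a unique small solution of the modified problem, continuous in $(u,v,\tau)$. In this norm,
\[
Z=Z^{(1)}+Z^{(3)}+O(\eps^5),\qquad f=f^{(3)}+f^{(5)}+O(\eps^7),
\]
where the superscript is the degree in $u,v,\bar u,\bar v$. All remainders below are uniform for bounded $u/\eps$, $v/\eps$, and $\tau$.

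It remains to remove the mismatches $\Delta_m=Z_{0,m}-\bar Z_{n,-m}$ for $m=1,3$. From here on, the sites $-n<j\le0$ carry the values $Z_{j,m}=\bar Z_{j+n,-m}$, and likewise for $f$. Modes $1$ and $3$ then jump by $\Delta_m$ on leaving site $0$. Let $P_m(j)=\gamma_m^j$ for $j\ge0$ and $P_m(j)=\bar\gamma_{-m}^{\,j}$ for $j\le0$. Summing the recursion gives
\begin{equation}
\Delta_m=(\gamma_m^{-n}-\bar\gamma_{-m}^{\,n})Z_{n,m}+\sum_{-n<j\le n}\frac{f_{j,m}}{P_m(j-1)}\qquad(m=1,3).
\label{mis}
\end{equation}
The weights in this sum decay exponentially in $|j|$.

Only four modes occur in $Z^{(1)}$. Modes $-1$ and $-3$ equal $\bar uP_{-1}(j)$ and $\bar vP_{-3}(j)$. For $m=1,3$, the ratio $Z^{(1)}_{j,m}/P_m(j)$ equals $\gamma_m^{-n}Z_{n,m}$ if $j\ge1$, and $\bar\gamma_{-m}^{\,n}Z_{n,m}$ if $j\le0$.

At $\Omega=\Omega_*$ define the following sequences, with all numerators evaluated at $j$:
\begin{align}
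E_1(j)&=\frac{P_{-1}^2\bar P_{-3}}{P_1(j-1)},&
E_2(j)&=\frac{P_{-3}^2\bar P_{-1}}{P_{-5}(j-1)},\nonumber\\
H_1(j)&=\frac{P_1P_{-1}\bar P_{-3}}{P_3(j-1)},&
H_2(j)&=\frac{P_{-1}^2\bar P_{-5}}{P_3(j-1)}.
\end{align}
The leading phase in Eq.~(\ref{gam}) is affine in $m$, so its contribution proportional to $j$ cancels in each quotient. On either half-line each sequence is therefore a constant, tending to $1$ as $k\to\infty$, times $\exp\{-|j|[8\beta/(17k)+O(k^{-3/2})]\}$. For $E_1,E_2,H_1,H_2$, the values of $\beta$ are $22,4,18,36$ on $j>0$ and $8,6,12,14$ on $j\le0$. Hence the sums
\begin{equation}
C_1=\sum_{j}E_1(j),\qquad
C_2=\sum_{l\le j}\bigl[2H_1(j)E_1(l)+H_2(j)\bar E_2(l)\bigr],
\end{equation}
taken over all integers $j$ and $l$, converge absolutely for large $k$. Moreover, $C_1/k$ and $C_2/k^2$ tend to integrals of positive functions. We take $k$ so large that $C_1C_2\ne0$.

At fixed $j$, modes $1$ and $3$ of $Z^{(1)}$ are $o(\eps)$. Dominated convergence in Eq.~(\ref{mis}) then gives
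\begin{equation}
\Delta_1=\gamma_1^{-n}u+C_1\bar u^2v+o(\eps^3).
\label{D1}
\end{equation}
In the same way, at fixed $j$, $Z^{(3)}_{j,m}=o(\eps^3)$ unless $m\in\{1,-1,-3,-5\}$, and
\begin{align}
Z_{j,1}/P_1(j)&=-\bar u^2v\sum_{l\le j}E_1(l)+\Delta_1\mathbf 1_{j\ge1}+o(\eps^3),\nonumber\\
Z_{j,-5}/P_{-5}(j)&=-u\bar v^2\sum_{l\le j}E_2(l)+o(\eps^3).
\label{third}
\end{align}

For $\Delta_3$, the cubic force $f^{(3)}_{j,3}$ consists of terms of the forms $Z_3|Z_m|^2$, $Z_1^2\bar Z_{-1}$, and $2Z_1Z_{-1}\bar Z_{-3}$, evaluated on $Z^{(1)}$ at site $j$. By Eq.~(\ref{sizes}), $Z_3/P_3=O(\eps^5)$ and $Z_1^2/P_3=O(\eps^6)$ uniformly in $j$. The first two forms thus contribute $O(\eps^7)$ to Eq.~(\ref{mis}).

In the third form, $Z_1/P_1=O(\eps^3)$ uniformly and the remaining factor is summable like $H_1$. Dominated convergence therefore applies to it, as it does to $f^{(5)}$. At fixed $j$ these two contributions to $f_{j,3}$ add up to
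\[
2\bar uv\,P_{-1}\bar P_{-3}\,Z_{j,1}+\bar u^2P_{-1}^2\,\bar Z_{j,-5}+o(\eps^5).
\]
Inserting Eq.~(\ref{third}), with $C_3=2\sum_{j\ge1}H_1(j)$, we obtain
\begin{equation}
\Delta_3-C_3\bar uv\Delta_1=\gamma_3^{-n}v-C_2\bar u^3v^2+o(\eps^5).
\label{D3}
\end{equation}

\subsection{Periodic solution}

Write $u=\eps e^X$ and $v=\eps e^Y$, with $X$ real and $Y$ complex. Let $\kappa_m=\partial_\Omega\ln\gamma_m=-im\gamma_m/k$, evaluated at $\Omega_*$. By Eqs.~(\ref{sizes}), (\ref{D1}), and (\ref{D3}), both mismatches vanish if
\begin{equation}
X+Y+\kappa_1\tau=w_1+o(1),\qquad 3X+Y+\kappa_3\tau=w_3+o(1).
\end{equation}
Here $w_1$ and $w_3$ are the principal logarithms of $-\eps^{-2}\gamma_1(\Omega_*)^{-n}/C_1$ and $\eps^{-4}\gamma_3(\Omega_*)^{-n}/C_2$, so they are bounded in $n$. The remainders are continuous and tend to zero uniformly on bounded sets.

The left sides define a real-linear map from $\mathbb R\times\mathbb C\times\mathbb R$ to $\mathbb C^2$. It is invertible for large $k$, because $\mathrm{Im}(\kappa_3-\kappa_1)\sim-2/k$. Brouwer's theorem, on a fixed large ball, gives a solution for every large $n$. This is a nonconstant periodic orbit with amplitude of order $\eps$. $\square$

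\section{Discussion and Summary}

Some cases are left open. Hypotheses (a)--(c) serve only to provide absorbing lists, and we do not know whether $\Lambda<0$ always provides them. For the uniform distribution, the part of the stable region that we have not covered lies inside the rectangle $2e<W<9$, $1<k<4/3$. There we have proved only linear stability. We have not treated the critical case $\Lambda=0$. We also make no claim that the orbit of Theorem~\ref{order} is stable. Its existence shows that the origin is not globally attracting, and that the largest ball around the origin inside its basin is exponentially small.

In summary, the stability region of a unidirectional ring with random frequencies is, under the stated hypotheses, a region of death from all initial conditions, reached in logarithmic time. For the uniform distribution its upper boundary is Eq.~(\ref{kc}) and the optimal coupling is $k=W/(2e)$. The eigenvalues depend only on which frequencies are present, whereas global amplitude death also depends on their order around the ring.

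\end{document}
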